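# Numerical ranges, star centers, and root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in which dimensions the linear images of joint unitary orbits of Hermitian matrices are star-shaped. For matrices of order $n\ge 9$, all images in $\mathbb R^\ell$ are star-shaped exactly when $\ell\le2$ for arbitrary tuples, and exactly when $\ell\le 3$ for commuting tuples. Joint $C$-numerical ranges, by contrast, are star-shaped in every dimension once $n$ is large. This answers two questions of Lau, Ng, and Tsing. We also classify the representations of compact simple groups whose linear images in $\mathbb R^2$, $\mathbb R^3$, or $\mathbb R^4$ are all star-shaped about the origin.

## 1. Introduction

Let $A=(A_1,\dots,A_m)$ be a tuple of Hermitian $n\times n$ matrices, and let $L$ be a real linear map from the space of such tuples to $\mathbb R^\ell$. The *$L$-numerical range* of $A$ is
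$$W_L(A)=\{L(UA_1U^*,\dots,UA_mU^*): U\in \mathrm U(n)\}.$$
When $A$ consists of a single matrix $C$, this is a *joint $C$-numerical range*
$$W_C(B_1,\dots,B_\ell)=\{(\operatorname{tr}B_1UCU^*,\dots,\operatorname{tr}B_\ell UCU^*):U\in\mathrm U(n)\}.$$

These sets need not be convex, and one asks whether they are star-shaped. For $\ell=2$, the basic result is the theorem of Cheung and Tsing [CT] on the $C$-numerical range of a complex matrix. Tam conjectured its extension to semisimple Lie algebras (see [DT]). Luan and Tam [LT] recently proved the conjecture, in a form that covers every planar $L$-numerical range.

Less is known for $\ell\geq 3$. Lau, Ng, and Tsing [LNT1] prove that $W_L(A)$ is star-shaped if the $A_i$ commute, $\ell=3$, and $n\ge3$. They leave open the case $\ell>3$, both for commuting tuples and for joint $C$-numerical ranges. The two questions turn out to have opposite answers.

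Section 2 fixes the notation and states the theorems of [LT] and [LNT1] that we use.

In Section 3, we prove that $W_C(B_1,\dots,B_\ell)$ is star-shaped for every $C$ whenever $n>(\ell+1)\lfloor(\ell-1)/2\rfloor$ (Theorem 3.3). Li and Poon [LP] proved star-shapedness for large $n$ when $C$ has rank one.

In Sections 4 and 5, we show that no such result holds for tuples. For every $n\ge9$, we construct a range in $\mathbb R^4$ of a commuting tuple, and a range in $\mathbb R^3$ of a noncommuting tuple, neither of which has a star center. Hence the dimensions in [LNT1] and [LT] are the largest possible (Theorem 5.3).

In Sections 6 and 7, we replace conjugation by an arbitrary representation of a compact simple group. We prove that the sufficient condition of Luan and Tam for the plane is also necessary. In dimensions $3$ and $4$, the answer depends on the level of the representation (Theorem 7.2). The proof uses the slices of the root system cut by parallel affine hyperplanes.

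The classification of root systems is used in the choice of two roots in Lemma 6.1. The orders $3\le n\le8$ are not covered by Section 5, and we do not claim that the bound of Theorem 3.3 is optimal.

## 2. Notational conventions

A point $p$ is a *star center* of $W\subseteq\mathbb R^\ell$ if $W$ contains the segment from $p$ to each of its points. The set $W$ is *star-shaped* if it has a star center.

We identify a permutation $q$ with the matrix sending $e_j$ to $e_{q(j)}$, and give real matrices the scalar product $\langle M,N\rangle=\sum M_{ij}N_{ij}$. In expansions with respect to a skew-Hermitian matrix $X$, we write $O_r$ for $O(\|X\|^r)$.

In Sections 6 and 7, $K$ is a compact, simply connected, simple Lie group with Lie algebra $\mathfrak k$. The invariant scalar product is normalized so that long roots have squared length $2$. We regard roots and weights as elements of a Cartan subalgebra of $\mathfrak k$, and use the following notation.

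| | |
|---|---|
| $\Phi$, $\Pi$ | the root system and its simple roots, numbered as in [Bou] |
| $\theta$, $\rho$ | the highest root and the half sum of the positive roots |
| $h^\vee$ | the dual Coxeter number $1+(\rho,\theta)$ |
| $\mathfrak s_\beta$ | the copy of $\mathfrak{su}(2)$ attached to the root $\beta$ |
| $V_\lambda$ | the irreducible unitary representation with highest weight $\lambda$ |

The *level* of $V_\lambda$ is $(\lambda,\theta)$. The *support* of $\lambda$ is the set of simple roots not orthogonal to it.

**Theorem 2.1** (Luan–Tam [LT]). *Let $F$ be a complex-valued eigenfunction of the Casimir Laplacian of a compact connected semisimple Lie group, with nonzero eigenvalue. Then $0$ is a star center of the image of $F$.*

**Theorem 2.2** (Lau–Ng–Tsing [LNT1]). *If $n\ge 3$, $\ell\le3$, and the $A_i$ commute, then $W_L(A)$ is star-shaped.*

## 3. Joint $C$-numerical ranges

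In this section, we find star centers by looking at critical points. The first lemma adapts the Nagumo–Bony–Brezis criterion for flow-invariant sets (see [Br]).

**Lemma 3.1.** *Let $f$ be a smooth map from a closed manifold $\mathcal M$ to $\mathbb R^\ell$, let $p\in\mathbb R^\ell$, and set $f_\xi=\langle f,\xi\rangle$. Suppose that*
$$\langle p,\xi\rangle\le f_\xi(x)\tag{3.1}$$
*whenever $\xi\neq0$ and $x$ is a critical point of $f_\xi$ whose Hessian has at most $\ell-1$ positive eigenvalues. Then $p$ is a star center of $f(\mathcal M)$.*

*Proof.* Take $y_0\in f(\mathcal M)$, and set $y(t)=p+e^{-t}(y_0-p)$ for $t\ge0$. Let $d(t)$ be the squared distance from $y(t)$ to $f(\mathcal M)$.

Suppose $d(t)>0$. Let $f(x)$ be a nearest point and $\xi=y(t)-f(x)$. Since $x$ minimizes $|y(t)-f|^2$, it is critical for $f_\xi$, and the Hessian of $f_\xi$ is at most the quadratic form $|df_x|^2$. This form has rank at most $\ell-1$, because the image of $df_x$ is orthogonal to $\xi$. So (3.1) applies, and the upper right derivative of $d$ at $t$ is at most
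$$2\langle\xi,p-y(t)\rangle=2\langle \xi,p-f(x)\rangle-2|\xi|^2<0.$$
As $d$ is continuous and $d(0)=0$, it vanishes identically. $\square$

Let $\lambda_1(B)\ge\dots\ge\lambda_n(B)$ be the eigenvalues of a Hermitian matrix $B$. For $I=\{i_1<\dots<i_k\}$, set $c(I)=\sum_r(i_r-r)$. The next lemma is an instance of the Schubert calculus method for eigenvalue inequalities (see [F1]).

**Lemma 3.2.** *Let $H_0,\dots,H_s$ be Hermitian matrices with sum $0$. Let $I_0,\dots,I_s$ be $k$-subsets of $\{1,\dots,n\}$ with $\sum_j c(I_j)<n$. Then $\sum_j\sum_{i\in I_j}\lambda_i(H_j)\ge0$.*

*Proof.* In the Grassmannian of $k$-planes of $\mathbb C^n$, the product of the Schubert classes of two partitions $\mu,\nu$ vanishes only if $\mu_i+\nu_{k+1-i}>n-k$ for some $i$ [F2, §9.4]. In that case both summands are positive, so
$$|\mu|+|\nu|\ge(\mu_i+i-1)+(\nu_{k+1-i}+k-i)\ge n.$$
The structure constants are nonnegative. By induction, every product of Schubert classes of total codimension less than $n$ is nonzero.

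Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $H_j$, ordered as the eigenvalues, and write $I_j=\{i_1<\dots<i_k\}$. The conditions
$$\dim\big(E\cap\operatorname{Span}(v_{i_r},\dots,v_n)\big)\ge k-r+1\qquad(1\le r\le k)$$
define a Schubert variety of codimension $c(I_j)$. Each $E$ in it has an orthonormal basis whose $r$-th vector lies in $\operatorname{Span}(v_{i_r},\dots,v_n)$. Hence the compression of $H_j$ to $E$ has trace at most $\sum_{i\in I_j}\lambda_i(H_j)$.

By the first paragraph, these $s+1$ varieties have a common point $E$. The traces of the compressions to $E$ add up to $0$, which gives the inequality. $\square$

**Theorem 3.3.** *If $n>(\ell+1)\lfloor(\ell-1)/2\rfloor$, then $W_C(B_1,\dots,B_\ell)$ is star-shaped for all Hermitian $n\times n$ matrices $C,B_1,\dots,B_\ell$.*

*Proof.* Let $\mathcal M$ be the unitary orbit of $C$, let $f(Y)=(\operatorname{tr}B_iY)_i$, and set $d=\lfloor(\ell-1)/2\rfloor$. Then $f_\xi(Y)=\operatorname{tr}HY$, where $H=\sum\xi_iB_i$.

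A critical point $Y$ commutes with $H$. Diagonalize both so that the entries $\lambda_i(H)$ are nonincreasing, and the entries $y_i$ of $Y$ are nonincreasing within each eigenspace of $H$. Each pair $i<j$ with $y_i<y_j$ gives two positive eigenvalues of the Hessian. So, at a critical point as in Lemma 3.1, there are at most $d$ such pairs.

Write $c_k=\lambda_k(C)$. When $c_k>c_{k+1}$, the set $I^k=\{i:y_i\ge c_k\}$ has $k$ elements and $c(I^k)\le d$. Moreover,
$$f_\xi(Y)=c_n\operatorname{tr}H+\sum_{k:\,c_k>c_{k+1}}(c_k-c_{k+1})\sum_{i\in I^k}\lambda_i(H).\tag{3.2}$$

We must show that the half-spaces (3.1) have a common point $p$. We use Helly's theorem, as is done for higher rank numerical ranges in [LPS]. The half-spaces given by the maxima and minima of the coordinates already have compact intersection. So, if there is no common point, Helly's theorem and Farkas' lemma give at most $\ell+1$ pairs $(\xi_j,Y_j)$ as above with
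$$\sum_j\xi_j=0,\qquad \sum_jf_{\xi_j}(Y_j)<0.$$
Since $(\ell+1)d<n$, this contradicts (3.2) and Lemma 3.2. $\square$

## 4. Functions that are flat at a permutation

In this section and the next, $n\ge9$, and rows and columns are indexed by $\mathbb Z/n\mathbb Z=\{0,\dots,n-1\}$. For a real matrix $M$, set
$$g_M(U)=\sum_{i,j}M_{ij}|U_{ij}|^2,\qquad \delta_{ij}(M)=M_{ij}+M_{ji}-M_{ii}-M_{jj}.$$
If $Q$ is a permutation matrix and $\Theta$ is a diagonal unitary matrix, then
$$g_M(Q\Theta e^X)=\operatorname{tr}(Q^TM)+\sum_{i<j}\delta_{ij}(Q^TM)\,|X_{ij}|^2+O_3.\tag{4.1}$$

Let $\mathcal Z$ be the space of real matrices with zero row and column sums. It is the orthogonal direct sum of
$$\mathcal A_Q=\{M\in\mathcal Z:Q^TM\text{ is antisymmetric}\},\qquad \mathcal S_Q=\{M\in\mathcal Z:Q^TM\text{ is symmetric}\}.$$
By (4.1),
$$g_M(Q\Theta e^X)=O_3\qquad\text{for all }M\in\mathcal A_Q.\tag{4.2}$$

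Let $\sigma$ be the $3$-cycle $0\mapsto1\mapsto2\mapsto0$. We work with the identity $I$ and the two $n$-cycles
$$P:j\mapsto j+1,\qquad R=\sigma^{-1}P\sigma.$$
The columns of $P$ and $R$ with indices $3,\dots,n-2$ coincide.

**Lemma 4.1.** *Let $D\in\mathcal S_I\cap\mathcal S_P$ and $D'\in\mathcal S_I\cap\mathcal S_R$. If the off-diagonal entries of $E=D-D'$ are nonpositive, then $D=D'=0$.*

*Proof.* The two symmetries of $D$ give $D_{i+1,j}=D_{i,j+1}$. Thus $D_{ij}=d(i+j)$, and likewise $D'_{ij}=d'(\sigma i+\sigma j)$, for two functions $d,d'$ on $\mathbb Z/n\mathbb Z$, each with sum $0$.

The sums of two distinct integers in $\{3,\dots,n-1\}$ are $7,\dots,2n-3$. They cover all residues because $n\geq9$. Hence $d\le d'$, and so $d=d'$.

For $j\ge3$ we now have $E_{jj}=0$. Row $j$ of $E$ has sum $0$, so it vanishes. Its entries in columns $0$ and $1$ give
$$d(j)=d(j+1)=d(j+2)\qquad(3\le j\le n-1).$$
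Therefore $d$ is constant away from the residue $2$. Finally, $E_{00}=d(0)-d(2)$ and $E_{11}=d(2)-d(4)$ are both nonnegative. So $d$ is constant, hence zero. $\square$

**Proposition 4.2.** *For every $N\in\mathcal Z$, there exist $M_0\in\mathcal A_I$, $M_1\in\mathcal A_P$, and $M_2\in\mathcal A_R$ such that*
$$N+M_0+M_1+M_2=0\qquad\text{and}\qquad\delta_{ij}(M_1)<0\ \text{ for all }i\ne j.$$
*For any such choice, $\operatorname{tr}M_1>0$.*

*Proof.* Lemma 4.1 with $D=D'$ gives $\mathcal S_I\cap\mathcal S_P\cap\mathcal S_R=0$. Hence $\mathcal A_I+\mathcal A_P+\mathcal A_R=\mathcal Z$, and the equation has a solution.

We may change $M_1$ by any element of $\mathcal B=\mathcal A_P\cap(\mathcal A_I+\mathcal A_R)$. So it is enough to find an element of $\mathcal B$ on which all the $\delta_{ij}$ are negative.

Set $F_{ij}=(e_i-e_j)(e_i-e_j)^T\in\mathcal Z$, so that $\delta_{ij}(M)=-\langle M,F_{ij}\rangle$. If there is no such element, Gordan's theorem gives a nonzero nonnegative combination $E$ of the $F_{ij}$ in
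$$\mathcal B^\perp=\mathcal S_P+(\mathcal S_I\cap\mathcal S_R).$$
Write $E=D-D'$ accordingly. Since $E$ and $D'$ are symmetric, so is $D$. Lemma 4.1 then gives $E=0$, a contradiction.

The last assertion follows from the identity $\sum_{i<j}\delta_{ij}(M)=-n\operatorname{tr}M$ on $\mathcal Z$. $\square$

## 5. On a problem by Lau, Ng, and Tsing

We now construct ranges with three special points. Each of the three confines the star centers to a hyperplane, and the three hyperplanes have no common point.

**Proposition 5.1.** *Let $n\ge9$, and let $A$ be the tuple of the $n$ diagonal matrix units. There is a linear map $L$ to $\mathbb R^4$ such that $W_L(A)$ is not star-shaped.*

*Proof.* Let $N$ be the orthogonal projection of the matrix unit $E_{34}$ on $\mathcal Z$, so that $g_N=|U_{34}|^2-1/n$. Take $M_0,M_1,M_2$ from Proposition 4.2. Set $z=U_{34}\overline{U_{44}}$, and define $f=(f_1,\dots,f_4)$ by
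$$f_1=g_{M_1},\qquad f_2=g_{M_2},\qquad f_3=g_P-g_I+\varepsilon\operatorname{Re}z,\qquad f_4=g_R-g_I+\varepsilon\operatorname{Im}z.$$
These are linear functions of the matrices $UE_{jj}U^*$, so the image of $f$ is a range $W_L(A)$. We have
$$f_1+f_2=\frac1n-|U_{34}|^2-g_{M_0}.\tag{5.1}$$

The map $f$ is invariant under right multiplication by the diagonal torus $T$. For a permutation $Q$, the function $n-g_Q$ is comparable to the squared distance from $QT$. By (4.1), we can therefore fix $0<\varepsilon<1$ and $c>0$ such that
$$f_1\le f_1(I)-c\,(n-g_I)\qquad\text{wherever } n-g_I\le\varepsilon.\tag{5.2}$$

Suppose that $p$ is a star center. For each $Q\in\{P,R,I\}$ and small $t>0$, there is $U_t$ with $f(U_t)=(1-t)f(Q)+tp$.

Let $Q=P$. Column $4$ of $P$ has its nonzero entry in row $5$, so $|z|\le\frac12(n-g_P)$. Hence $f_3\le n-\frac12(n-g_P)$, while $f_3(P)=n$. Thus $U_t$ is within $O(\sqrt t)$ of $PT$. By (4.2), $tp_1=f_1(U_t)=O(t^{3/2})$, so $p_1=0$.

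The same argument at $R$, with $f_4$ in place of $f_3$, gives $p_2=0$.

Let $Q=I$. Since $f_3(I)=-n$ and $f_3\ge-g_I-\varepsilon/2$, the bound (5.2) applies to $U_t$ for small $t$. It gives $n-g_I(U_t)=O(t)$. The functions $g_P$ and $g_R$ lie between $0$ and $n-g_I$, so the values of $f_3$ and $f_4$ force $z(U_t)=O(t)$. Hence $(U_t)_{34}=O(t)$. Now (5.1) and (4.2) give
$$(f_1+f_2)(U_t)=\frac1n+O(t^{3/2}).$$
So $p_1+p_2=1/n$, a contradiction. $\square$

Without commutativity, one dimension can be saved.

**Proposition 5.2.** *Let $n\ge9$, and let $A$ be a basis of the Hermitian matrices. There is a linear map $L$ to $\mathbb R^3$ such that $W_L(A)$ is not star-shaped.*

*Proof.* Every Hermitian form in the entries of $U$ is now available as a coordinate.

Let $J$ be the set of indices of the common columns of $P$ and $R$. It contains $3,4,5$ and has at least five elements. So there is a unitary matrix $\Theta=\operatorname{diag}(\tau_j)$ with $\tau_3=\mathrm i$, $\tau_5=1$, and $\sum_{j\in J}\tau_j=0$. Set $R'=R\Theta$. The matrices $I,P,R'$ are pairwise orthogonal for the trace form.

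Let $w=U_{44}\overline{U_{55}}$ and $w'=\overline{U_{53}}U_{64}$. At $U=R'e^X$ we have
$$w=\tau_3\bar\tau_4X_{34}\overline{X_{45}}+O_3,\qquad w'=\tau_5\bar\tau_4X_{34}\overline{X_{45}}+O_3,$$
so $w-\mathrm iw'=O_3$. In the same way, $w-w'=O_3$ at $U=Pe^X$.

Apply Proposition 4.2 to the projection of $E_{44}+E_{55}$ on $\mathcal Z$, and set
$$\begin{aligned}
f_1&=g_{M_1}+\operatorname{Re}\big((1-\mathrm i)(w-w')\big),\\
f_2&=g_{M_2}+\operatorname{Re}\big((1+\mathrm i)(w-\mathrm iw')\big),\\
f_3&=|\operatorname{tr}U|^2+|\operatorname{tr}P^*U|^2-|\operatorname{tr}R'^*U|^2.
\end{aligned}$$
Then $f_1(Pe^X)=O_3$ and $f_2(R'e^X)=O_3$. Moreover,
$$f_1+f_2=\frac2n-|U_{44}-U_{55}|^2-g_{M_0}.$$
With $\phi=\operatorname{Im}(X_{44}-X_{55})$, we obtain
$$f_1(e^X)=f_1(I)+\phi+O_2,\qquad (f_1+f_2)(e^X)=\frac2n-\phi^2+O_3.\tag{5.3}$$

Suppose that $p$ is a star center. For $Q\in\{I,P,R'\}$, choose $U_t$ with $f(U_t)=(1-t)f(Q)+tp$. We claim that, up to a scalar factor, $U_t=Qe^{X}$ with $X=O(\sqrt t)$.

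If $Q=R'$, then $f_3(Q)=-n^2$. Hence $|\operatorname{tr}R'^*U_t|=n-O(t)$, and the claim follows.

Otherwise $f_3(Q)=n^2$. The squared distance from $U_t$ to $\operatorname{Span}_{\mathbb C}(I,P)$ is at most $n-f_3(U_t)/n$, so $U_t=aI+bP+O(\sqrt t)$. The matrices $I,P,P^*$ are linearly independent, so $U_t^*U_t=I$ gives
$$\bar ab=O(\sqrt t),\qquad |a|^2+|b|^2=1+O(\sqrt t).$$
Thus $U_t$ is within $O(\sqrt t)$ of a unimodular multiple of $I$ or of $P$. Since $f_1(I)=\operatorname{tr}M_1+1>0=f_1(P)$, it must be a multiple of $Q$ for small $t$. The claim is proved.

At $P$ and $R'$ we get $p_1=p_2=0$, as in Proposition 5.1. At $I$, the first formula in (5.3) gives $\phi=O(t)$. The second then gives $p_1+p_2=2/n$, a contradiction. $\square$

**Theorem 5.3.** *Let $n\ge9$.*

1. *All $L$-numerical ranges in $\mathbb R^\ell$ of tuples of Hermitian $n\times n$ matrices are star-shaped if and only if $\ell\le2$.*
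2. *All those of commuting tuples are star-shaped if and only if $\ell\le3$.*

*Proof.* Subtracting scalars from the $A_i$ translates the range, so we may assume that they are traceless. The coordinates are then matrix coefficients of the adjoint representation of $\mathrm{SU}(n)$. Theorems 2.1 and 2.2 give the two positive statements. The negative ones follow from Propositions 5.2 and 5.1 by appending zero coordinates. $\square$

## 6. Casimir operators and slices of the root system

This section contains the root-theoretic part of the classification in Section 7.

Let $\varphi$ be a unitary representation of $K$. For a quadratic form $S=\sum s_i(Y_i,\cdot)^2$ on $\mathfrak k$, set
$$\widehat\varphi(S)=-\sum s_i\varphi(Y_i)^2.$$
The map $\widehat\varphi$ is linear and equivariant. It sends the scalar product to the Casimir operator $\Omega$.

For $\alpha\in\Pi$, let $\omega$ be the corresponding fundamental coweight, and consider the slices
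$$\Phi_j=\{\beta\in\Phi:(\beta,\omega)=j\}.$$
They give a decomposition $\mathfrak k=\mathbb R\omega\oplus\mathfrak k'\oplus\bigoplus_{j>0}\mathfrak m_j$. Here $\mathfrak k'$ is semisimple with root system $\Phi_0$, and $\mathfrak m_j$ is the sum of the root planes of $\Phi_j$. For $j>0$, a nonempty slice has a minimum and a maximum in the root poset, and $\mathfrak m_j$ is irreducible under the centralizer of $\omega$. The irreducibility is due to Kostant. For both facts, see [CM, Proposition 4.2 and Remark 4.3].

We call $\alpha$ *admissible* if the stabilizer of the line $\mathbb R\omega$ is irreducible on $\mathfrak k'$ and one of the following holds:

- (I) $\theta\in\Phi_1$;
- (II) $\Phi$ has type $\mathrm G_2$, $\mathrm F_4$, or $\mathrm E_8$, and $\omega=\theta$.

In both cases $\alpha$ is long and $\Phi_j=\emptyset$ for $j>2$. The slice $\Phi_2$ is empty in case (I) and equals $\{\theta\}$ in case (II).

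Let $\rho_0$ be the half sum of the positive roots of $\Phi_0$. Then $\rho=\rho_0+\kappa\omega$ for some $\kappa$. In case (I), the longest element of the Weyl group of $\Phi_0$ negates $\rho_0$ and exchanges $\alpha=\min\Phi_1$ with $\theta=\max\Phi_1$. Hence $(\alpha+\theta,\rho_0)=0$ and $\kappa=h^\vee/2$. In case (II), pairing with $\theta$ gives $\kappa=(h^\vee-1)/2$.

**Lemma 6.1.** *Suppose that $K$ has rank at least $2$ and that $V_\lambda$ has level at least $2$. After possibly replacing $V_\lambda$ by its dual, there are an admissible $\alpha$ and a root $\gamma\in\Phi_1$ with the following properties, where $z=(\lambda,\omega)$ and $m=(\lambda,\gamma^\vee)$:*

1. *$1\le m\le 2z$;*
2. *either $(\gamma,\rho_0)<0$, or $(\gamma,\rho_0)=0$, $\gamma$ is short, and $z\ge1$.*

*Proof.* Once $\alpha$ is chosen, we pass to the dual if necessary, so that $(\mu,\omega)\ge-z$ for all weights $\mu$. Taking $\mu=s_\gamma\lambda$ gives $(\lambda,\gamma^\vee)\le2z$ for every $\gamma\in\Phi_1$. In case (I), the choice $\gamma=\theta$ shows that $z\ge1$.

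It remains to choose $\gamma$ not orthogonal to $\lambda$ and to check the sign of $(\gamma,\rho_0)=(\gamma,\rho)-\kappa$.

In the following types, let $\gamma$ be the sum of all simple roots. It is short in types $\mathrm B$ and $\mathrm C$.

| Type | $\mathrm B_r$ | $\mathrm C_r$ | $\mathrm E_7$ | $\mathrm E_8$ | $\mathrm F_4$ | $\mathrm G_2$ |
|---|---|---|---|---|---|---|
| $\alpha$ | $\alpha_1$ | $\alpha_r$ | $\alpha_7$ | $\alpha_8$ | $\alpha_1$ | $\alpha_2$ |
| $(\gamma,\rho)$ | $r-\frac12$ | $\frac{r+1}2$ | $7$ | $8$ | $3$ | $\frac43$ |
| $\kappa$ | $r-\frac12$ | $\frac{r+1}2$ | $9$ | $\frac{29}2$ | $4$ | $\frac32$ |

In the other types, let $\gamma$ be the sum of the simple roots on a shortest path from $\alpha$ to the support of $\lambda$. We need its height to be less than $\kappa$.

In type $\mathrm E_6$, take $\alpha=\alpha_1$. The height is at most $5$, and $\kappa=6$.

In type $\mathrm D_r$, we have $\kappa=r-1$. If the support meets $\{\alpha_1,\dots,\alpha_{r-2}\}$, take $\alpha=\alpha_1$, which gives height at most $r-2$. Otherwise take $\alpha$ in the support. The height is then $1$, or at most $3$ if we passed to the dual. The latter happens only for odd $r\ge5$.

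In type $\mathrm A_{r-1}$, we have $\kappa=r/2$. Suppose that the support is not $\{\alpha_{r/2}\}$, and take $\alpha=\alpha_1$. Our normalization reads $\sum_i(\lambda,\alpha_i)(r-2i)\ge0$, so the support contains some $\alpha_i$ with $i<r/2$. If the support is $\{\alpha_{r/2}\}$, take $\alpha=\gamma=\alpha_{r/2}$. This root is admissible, because the stabilizer of $\mathbb R\omega$ exchanges the two simple factors of $\mathfrak k'$. $\square$

**Lemma 6.2.** *Suppose that $V_\lambda$ has level at least $2$ and that $\widehat\varphi(S)$ is scalar on it. For every long root $\beta$, the restriction of $S$ to $\mathfrak s_\beta$ is a multiple of the scalar product.*

*Proof.* As an $\mathfrak s_\beta$-module, the orthogonal complement of $\mathfrak s_\beta$ in $\mathfrak k$ involves only spins $0$ and $\frac12$. So the spin $2$ part of $\operatorname{Sym}^2\mathfrak k$ is the traceless part of $\operatorname{Sym}^2\mathfrak s_\beta$, which is irreducible. The map $\widehat\varphi$ is injective on it, because the square of a root vector of $\beta$ is nonzero on $V_\lambda$. A scalar operator has no spin $2$ part, and the assertion follows. $\square$

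**Proposition 6.3.** *If $V_\lambda$ has level at least $2$, then there is a nonzero $\omega\in\mathfrak k$ such that no positive semidefinite form $S$ satisfies both $S(\omega)=0$ and $\widehat\varphi(S)=I$.*

*Proof.* In rank $1$, this follows from Lemma 6.2. In higher rank, take $\alpha,\omega,\gamma,z,m$ from Lemma 6.1. The statement is unchanged by passing to the dual.

Suppose that $S$ exists, and average it over the stabilizer of $\mathbb R\omega$. The nonzero summands among $\mathfrak k',\mathfrak m_1,\mathfrak m_2$ are irreducible and pairwise inequivalent. So they are $S$-orthogonal, and $S$ restricts on them to multiples $a,b_1,b_2$ of the scalar product.

The projection of $\alpha$ on $\omega^\perp$ has squared length $2-|\omega|^{-2}$. Lemma 6.2, applied to $\alpha$, gives
$$b_1=a\Big(1-\frac1{2|\omega|^2}\Big).$$
In case (II), the same lemma applied to $\theta$ gives $b_2=0$. In particular $a\ne0$.

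Let $\Omega_0$ and $\Omega_2$ be the contributions of $\mathbb R\omega\oplus\mathfrak k'$ and of $\mathfrak m_2$ to $\Omega$. Let $Z$ act by $(\mu,\omega)$ on the weight $\mu$. Then
$$\widehat\varphi(S)=a\big(\Omega_0-|\omega|^{-2}Z^2\big)+b_1(\Omega-\Omega_0-\Omega_2).$$
Since $\Omega$ is scalar, so is
$$\Gamma=\Omega_0-2Z^2-(2|\omega|^2-1)\,\Omega_2.$$

We compare $\Gamma$ on the eigenspaces $Z=z$ and $Z=z-1$. In case (I), $\Omega_2=0$. In case (II), both eigenspaces are killed by a root vector of $\theta$, so $\Omega_2=Z$ on them.

On the highest weight vector, $\Omega_0=(\lambda,\lambda+2\rho_0)$. The weight $\lambda-\gamma$ occurs in an irreducible $(\mathbb R\omega\oplus\mathfrak k')$-submodule of the second eigenspace. On that submodule, $\Omega_0\ge(\lambda-\gamma,\lambda-\gamma+2\rho_0)$. So the second value of $\Gamma$ exceeds the first by at least
$$-2(\lambda,\gamma)+|\gamma|^2-2(\gamma,\rho_0)+4z-2=(2z-m)|\gamma|^2+(2z-1)(2-|\gamma|^2)-2(\gamma,\rho_0).$$
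This is positive by Lemma 6.1, a contradiction. $\square$

## 7. Linear images of compact simple groups

Let $\varphi$ be a finite-dimensional unitary representation of $K$ on $V\neq0$, without nonzero fixed vectors. We say that $V$ has *property $(S_\ell)$* if $0$ is a star center of $L(\varphi(K))$ for every real linear map $L:\operatorname{End}V\to\mathbb R^\ell$. The origin is the mean of $L\circ\varphi$. The property passes to subrepresentations and to smaller values of $\ell$.

**Lemma 7.1.** *Suppose that $V$ has $(S_\ell)$, and let $\mathfrak n\subseteq\mathfrak k$ be a subspace of dimension $\ell-2$. There is a positive semidefinite form $S$ that vanishes on $\mathfrak n$ and satisfies $\widehat\varphi(S)=I$.*

*Proof.* The convex cone generated by the operators $-\varphi(Y)^2$, with $Y\perp\mathfrak n$, is closed, because its elements of trace $1$ form a compact set. Suppose that it does not contain $I$. Then there is a Hermitian operator $M$ with $\operatorname{tr}M>0$ and $\operatorname{tr}M\varphi(Y)^2\ge0$ for all $Y\perp\mathfrak n$.

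Let $X_1,\dots,X_{\ell-2}$ be a basis of $\mathfrak n$, and let $f$ have the coordinates
$$\operatorname{Re}\operatorname{tr}\varphi(k),\qquad \operatorname{Re}\operatorname{tr}\varphi(X_i)\varphi(k),\qquad \operatorname{Re}\operatorname{tr}M\varphi(k).$$
Choose $k_t$ with $f(k_t)=(1-t)f(1)$. The first coordinate gives $\varphi(k_t)=\varphi(e^{Y})$ with $Y=O(\sqrt t)$. The middle coordinates vanish, so the component of $Y$ in $\mathfrak n$ is $O(t)$. The last coordinate is then
$$\operatorname{tr}M+\tfrac12\operatorname{tr}M\varphi(Y)^2+O(t^{3/2})\ge\operatorname{tr}M-O(t^{3/2}).$$
It also equals $(1-t)\operatorname{tr}M$, a contradiction. $\square$

**Theorem 7.2.** *Let $K$ and $V$ be as above.*

1. *$V$ has $(S_2)$ if and only if $\Omega$ is scalar on $V$.*
2. *$V$ has $(S_3)$ if and only if $\Omega$ is scalar on $V$ and every irreducible constituent of $V$ has level $1$.*
3. *$V$ has $(S_4)$ if and only if it has $(S_3)$ and $K\ne\mathrm{SU}(2)$.*

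*Proof.* If $V$ has $(S_2)$, apply Lemma 7.1 with $\mathfrak n=0$ and average $S$ over $K$. This shows that $\Omega$ is scalar. The converse is Theorem 2.1.

If $V$ has $(S_3)$, then Lemma 7.1 and Proposition 6.3 exclude constituents of level at least $2$. If moreover $K=\mathrm{SU}(2)$, then $\varphi(K)$ is a round $3$-sphere, so $(S_4)$ fails.

For the two remaining implications, we adapt the inclusion method of [CT] and the ellipsoids of [LNT1, LNT2]. Assume the conditions in (2). Let $\ell=3$, or let $\ell=4$ and $K\neq\mathrm{SU}(2)$.

Let $\Sigma$ be the set of operators $T$ such that $L(\varphi(K)T)\subseteq L(\varphi(K))$ for all $L$ with values in $\mathbb R^\ell$. It is a closed semigroup containing $\varphi(K)$. The subgroup $H\cong S^3\subset\mathbb H$ with Lie algebra $\mathfrak s_\theta$ acts on $V$ with spins $0$ and $\frac12$. Let $E=-\varphi(\theta)^2$ be the projection on the spin $\frac12$ part. We claim that $e^{-tE}\in\Sigma$ for $t>0$.

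Fix $L$ and $k\in K$. The map $u\mapsto L(\varphi(ku))$ on $H$ extends to an affine map $\Lambda$ on $\mathbb H$, and
$$L(\varphi(k)e^{-tE})=\Lambda(e^{-t}).$$
If $\Lambda$ is not injective, then the unit ball and the unit sphere have the same image, so this point lies in $L(\varphi(K))$.

Otherwise $\ell=4$, and the point lies inside the ellipsoid $\Lambda(H)$. If it were not in $L(\varphi(K))$, radial projection from it would give a map $K\to S^3$ of degree $\pm1$ on $kH$. The inclusion $H\to K$ would then be injective on all homotopy groups. But this inclusion factors through $\mathrm{SU}(3)$ or $\mathrm{Sp}(2)$, the group attached to $\theta$ and a simple root not orthogonal to it. This is impossible, because $\pi_4(\mathrm{SU}(3))=\pi_6(\mathrm{Sp}(2))=0$, whereas $\pi_4(S^3)$ and $\pi_6(S^3)$ are nonzero [MT]. The claim is proved.

By the Lie product formula, $\Sigma$ contains $e^{-t\bar E}$, where $\bar E$ is the average of the conjugates of $E$. This average is a positive multiple of $\Omega$, hence a positive scalar. So $\Sigma$ contains all scalars in $[0,1]$, which is $(S_\ell)$. $\square$

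**Remark 7.3.** The representations of level $1$ are:

- the fundamental representations in types $\mathrm A$ and $\mathrm C$;
- the vector and (half-)spin representations in types $\mathrm B$ and $\mathrm D$;
- those of dimensions $7$, $26$, $27$, and $56$ in types $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_6$, and $\mathrm E_7$, respectively.

The adjoint representation has level $2$. Thus it has $(S_2)$ but not $(S_3)$ for every $K$, and no representation of $\mathrm E_8$ has $(S_3)$.
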